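\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\X}{\mathfrak X}
\newcommand{\Y}{\mathfrak Y}
\newcommand{\Gr}{\mathrm{Gr}^+}
\newcommand{\Loc}{\mathrm{Loc}}
\newcommand{\Mod}{\mathrm{Mod}}
\newcommand{\Pic}{\mathrm{Pic}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\ac}{\mathrm{ac}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\RR}{\mathbb R}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\ul}{\underline}

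\begin{document}

\title{Orbifold string topology at the chain level}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the string topology of an orbifold from homology to chains. For every oriented orbifold and every commutative ring, the chains on the free loop space of the classifying space carry a topological conformal field theory with positive boundary, and in particular a framed $E_2$-algebra structure. A twisted form of the theory exists over the sphere spectrum with no orientation. The orbifold need not be compact or a global quotient. We also determine exactly when the string product has a unit.
\end{abstract}

\maketitle

\section{Introduction}

String topology began with the discovery by Chas and Sullivan \cite{CS} that the homology of the free loop space $LM$ of a closed oriented manifold is a Batalin--Vilkovisky algebra. Lupercio, Uribe and Xicot\'encatl carried this over to global quotients.

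\begin{theorem}[\cite{LUX}]\label{LUX}
If a finite group $G$ acts on an oriented manifold $M$ and preserves the orientation, then $H_*(L(M\times_GEG);\QQ)$ is a Batalin--Vilkovisky algebra.
\end{theorem}

Two lines of work have gone further. The first stays on homology. Behrend, Ginot, Noohi and Xu \cite{BGNX} treat oriented stacks, which include all oriented orbifolds. They allow any ring of coefficients and construct a homological conformal field theory with positive boundary. Chataur and Menichi \cite{CM} and Hepworth and Lahtinen \cite{HL} construct homological field theories for classifying spaces of compact Lie groups.

The second line works with chains. For manifolds see \cite{Irie,DPR}. Brav and Rozenblyum \cite{BR} obtain framed $E_2$-algebras from Calabi--Yau structures. Bianchi \cite{Bi} constructs a field theory on graph cobordisms for every oriented Poincar\'e duality space, over any commutative ring spectrum; see also \cite{BZ}. These last constructions rest on duality and produce algebras with unit. Theorem \ref{unit} below shows that the string product of an orbifold usually has no unit. In this paper we construct the chain-level theory without duality.

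A \emph{graph} is a space with the homotopy type of a finite $1$-complex. A map of graphs $A\to W$ is an \emph{attachment} of rank $k$ if, up to equivalence, $W$ is obtained by attaching $k$ one-cells to $A$. Let $\Gr$ be the $\infty$-category whose objects are graphs and whose morphisms are the cospans $A\to W\leftarrow B$ in which $A\to W$ is an attachment. Composition is by pushout, and disjoint union makes $\Gr$ symmetric monoidal. It receives a functor from the category of open--closed surface cobordisms in which every component has some boundary that is incoming and some that is not.

For a commutative ring $R$ and $d\in\ZZ$ put $\delta(W)=(\det H^1(W,A;R))^{\otimes d}$, placed in degree $dk$. Let $\Gr_d$ have as objects the pairs $(A,L)$, where $L$ is an invertible object of the derived category $\Mod_R$. A morphism $(A,L)\to(B,L')$ is a cospan $W$ with an equivalence $\delta(W)\otimes L\simeq L'$. Our main result is the following.

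\begin{theorem}\label{main}
Let $\X$ be an orbifold, or more generally a differentiable stack with proper diagonal, of dimension $d$ and oriented over a commutative ring $R$. Let $X$ be its classifying space. There is a symmetric monoidal functor of $\infty$-categories
$$\Gr_d\longrightarrow\Mod_R,\qquad (A,L)\longmapsto C_*(X^A;R)\otimes L.$$
In particular $C_*(LX;R)[-d]$ is a non-unital framed $E_2$-algebra. For $\X=[M/G]$ and $R=\QQ$ its homology is isomorphic to the algebra of Theorem \ref{LUX}.
\end{theorem}

Thus there are chain maps $C_*(\Gr(A,B);\delta^{-1})\otimes C_*(X^A)\to C_*(X^B)$, compatible with gluing up to coherent homotopy. Restricted to surfaces they form a topological conformal field theory with positive boundary. Two extreme cases are worth noting.
\begin{itemize}
\item If $\X$ is a manifold, compact or not, the product is that of Chas and Sullivan.
\item If $\X=[*/K]$ for a compact Lie group $K$, then $d=-\dim K$ and we get a field theory on $C_*(LBK)$.
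\end{itemize}

We deduce Theorem \ref{main} from a twisted statement that needs no orientation. Write $\Loc(K)$ for the local systems of $R$-modules on a space $K$, and $\inn\colon X^W\to X^A$, $\out\colon X^W\to X^B$ for the restriction maps.

\begin{theorem}\label{twisted}
Let $\X$ be any differentiable stack with proper diagonal and $R$ any $E_\infty$-ring spectrum. There are symmetric monoidal functors $\Gr\leftarrow\cE\to\Mod_R$ with the following properties.
\begin{itemize}
\item $\cE\to\Gr$ is a cocartesian fibration with fibre $\Loc(X^A)$ over $A$. Transport along $W$ is $E\mapsto\out_!(\nu_W\otimes\inn^*E)$. Here $\nu_W$ is the Thom spectrum of the sum, over the attached cells, of the tangent complex of $\X$ evaluated at the cell.
\item $\cE\to\Mod_R$ sends $(A,E)$ to $C_*(X^A;E)$, and sends the transport arrow to the Gysin map $C_*(X^A;E)\to C_*(X^W;\nu_W\otimes\inn^*E)$.
\end{itemize}
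\end{theorem}

A disc with outgoing boundary would provide a unit. So the next theorem shows that the positive boundary condition cannot be dropped.

\begin{theorem}\label{unit}
In Theorem \ref{main} let $\X$ be connected and $R\ne0$. The product on $H_*(LX;R)$ has a unit if and only if $\X$ is compact and all its isotropy groups are finite of order invertible in $R$.
\end{theorem}

Two things are not proved here. For a non-discrete ring spectrum we do not show that an orientation removes the twist of Theorem \ref{twisted} coherently. We also do not compare our higher genus operations with those of \cite{BGNX} or \cite{Bi}.

The proof has a geometric half and a combinatorial half. Finitely many points can be identified by a transverse intersection, and Gysin maps for transverse intersections are automatically coherent. Families of cobordisms, however, force non-transverse intersections. We show that the transverse operations nevertheless generate $\Gr$ freely (Theorem \ref{generation}), because a certain poset of hyperforests is contractible (Theorem \ref{hyper}).

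Several ideas are borrowed. Graph cobordisms come from \cite{HL}, marking a space by a finite set from \cite{Bi}, and pulling back the class of the diagonal of a stack from \cite{BGNX}. Hypertrees appear in \cite{MM}, free factors visible in a tree in \cite{BG}, and our use of systoles is modelled on the well-rounded retract \cite{Ash}.

Section \ref{maps} replaces the mapping spaces $X^A$ by stacks, and Section \ref{gysin} defines their Gysin maps. Section \ref{operadic} contains the combinatorics and the construction of the field theories. Section \ref{comp} gives the comparison with Theorem \ref{LUX} and proves Theorem \ref{unit}.

\section{The mapping spaces of an orbifold}\label{maps}

\subsection{Orbifolds.}
We use the language of \cite{HTT,HA}; in particular limits and colimits are homotopy limits and colimits. A \emph{stack} is a sheaf of spaces on the site $\mathsf T$ of second countable locally compact Hausdorff spaces.

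A Lie groupoid $G_1\rightrightarrows G_0$ presents a differentiable stack of dimension $2\dim G_0-\dim G_1$. Its tangent complex is the anchor map from the Lie algebroid to $TG_0$. Throughout, $\X$ is presented by a proper Lie groupoid, so its diagonal is representable and proper. Orbifolds are the case of finite isotropy. An \emph{orientation} over $R$ identifies the $R$-linear Thom spectrum of $T\X$ with the constant local system $R[d]$.

Write $\ul K$ for the constant stack on a space $K$. This construction preserves colimits and finite limits. Call a stack \emph{cellular} if it lies in the full subcategory generated under colimits by the spaces $\RR^n$. Since $\Map(\RR^n,\ul K)=K$, a cellular stack $Y$ has a universal map $\pi\colon Y\to\ul{\Pi Y}$ to a constant stack. The \emph{shape} $\Pi Y$ commutes with colimits and finite products. Manifolds are cellular, hence so are differentiable stacks, and $\Pi\X=X$.

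\begin{lemma}\label{shape}
If $Y$ is cellular and $K\to\Pi Y$ is a map of spaces, then $Y_K:=Y\times_{\ul{\Pi Y}}\ul K$ is cellular of shape $K$.
\end{lemma}

\begin{proof}
Colimits are universal, so we may assume $Y=\RR^n$. Then $Y_K$ is the colimit over $K$ of the constant diagram $\RR^n$.
\end{proof}

\subsection{Marked graphs.}

\begin{definition}
A \emph{marked graph} $(A,V)$ is a graph $A$ with an arbitrary map $V\to A$ from a finite set. A map $(A,V)\to(W,U)$ is a \emph{marked attachment} if $V\to U$ is onto and $W=A\sqcup_VU$. We put
$$Y(A,V)=\X^V\times_{\ul{X^V}}\ul{X^A}.$$
\end{definition}

Every attachment can be marked: let $U$ be the set of cells and $V$ the set of their ends. The functor $Y$ is contravariant and takes disjoint unions to products. By Lemma \ref{shape}, the shape of $Y(A,V)$ is $X^A$ whatever $V$ is.

\begin{lemma}\label{squares}
Let $(A,V)\to(W,U)$ be a marked attachment.
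\begin{enumerate}
\item $Y(W,U)\to Y(A,V)$ is the base change of the proper representable map $\X^U\to\X^V$.
\item Suppose given a map to a second marked attachment $(A',V')\to(W',U')$ such that $W'=A'\sqcup_AW$. Then the resulting square of stacks $Y$ is cartesian, and $\X^{V'}\to\X^V$ is transverse to $\X^U\to\X^V$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) follows from $X^W=X^A\times_{X^V}X^U$. In (2), excision gives $H_*(U,V)\cong H_*(W,A)\cong H_*(W',A')\cong H_*(U',V')$. So the sequence
\begin{equation}\label{exact}
0\to\ZZ^{U'}\to\ZZ^U\oplus\ZZ^{V'}\to\ZZ^V\to0
\end{equation}
is exact. Hence the graph $V'\sqcup_VU$ is a forest with set of components $U'$, and $\X^{U'}=\X^{V'}\times_{\X^V}\X^U$. Now use (1). Transversality follows by tensoring \eqref{exact} with the tangent complex over each point of $U'$.
\end{proof}

\section{The Gysin maps}\label{gysin}

\subsection{Sheaves on stacks.}
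Let $R$ be an $E_\infty$-ring. For $T\in\mathsf T$ let $D(T)$ be the category of sheaves of $R$-modules on $T$. We use the six operations, with proper base change and the K\"unneth formula \cite{Volpe}. With the functors $g_!$, the assignment $D$ is a symmetric monoidal functor to presentable $R$-linear categories, and it satisfies descent. It therefore extends to a symmetric monoidal functor on stacks that preserves colimits.

Every map $g$ of stacks then gives an adjunction $g_!\dashv g^!$. We have $D(Y)=\lim_{T\to Y}D(T)$ along $!$-pullbacks, and $D(\ul K)=\Loc(K)$. For $p\colon Y\to *$ write $C(Y,E)=p_!E$ and $\omega_Y=p^!R$.

\begin{lemma}\label{lc}
For cellular $Y$ the functor $\pi^!\colon\Loc(\Pi Y)\to D(Y)$ is fully faithful and compatible with external products. Its image consists of the objects whose $!$-pullback along every map $\RR^n\to Y$ is constant. Moreover $C(Y,\pi^!E)=C_*(\Pi Y;E)$.
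\end{lemma}

\begin{proof}
For $Y=\RR^n$ the functor $\pi^!$ is fully faithful, has the stated image and preserves colimits. These three properties pass to colimits of stacks, since $D$ turns those into limits. Thus $\pi_!\dashv\pi^!$ is an adjunction of colimit-preserving $R$-linear functors. The tensor product of two such adjunctions is an adjunction, which gives the claim on products. The last claim follows from $\pi_!\pi^!=\mathrm{id}$.
\end{proof}

We call these objects \emph{locally constant} and identify them with local systems. Under this identification $g^!$ is the ordinary pullback.

\subsection{The definition of the Gysin map.}
Let $\mathfrak f\colon\mathfrak Z\to\Y$ be a proper representable morphism of differentiable stacks. Let $Y=\Y_K$, and let $f\colon Z\to Y$ be the base change of $\mathfrak f$. Denote by $\nu_f\in\Loc(\Pi Z)$ the Thom spectrum of $T\Y-T\mathfrak Z$.

\begin{lemma}\label{purity}
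Let $E\in D(Y)$ be locally constant.
\begin{enumerate}
\item The functor $f_!$ commutes with $!$-pullback along any map to $Y$, and it has a left adjoint $f^*$.
\item There is a natural equivalence $f^*E\simeq\nu_f\otimes f^!E$.
\item Suppose $h\colon\Y'_{K'}\to Y$ covers a smooth map $\Y'\to\Y$ transverse to $\mathfrak f$. Then the exchange map $f'^*h^!E\to h'^!f^*E$ of the cartesian square is an equivalence.
\end{enumerate}
The equivalences in (2) are compatible with composition, products and (3), by way of the corresponding exact sequences of tangent complexes.
\end{lemma}

\begin{proof}
For proper maps in $\mathsf T$ we have $f_!=f_*$. This functor preserves limits, and it commutes with $!$-pullback by the adjoint form of proper base change. Adjoints between limit categories are then computed termwise \cite[4.7.4.18]{HA}, which proves (1).

Suppose next that all stacks involved are manifolds. Then $E=L\otimes\omega_Y$ for a local system $L$, so
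$$f^*E=(f^*\omega_Y\otimes\omega_Z^{-1})\otimes f^*L\otimes\omega_Z.$$
This is (2), since the dualizing sheaf of a manifold is the Thom spectrum of its tangent bundle. For (3), factor $h$ as its graph followed by a projection. On locally constant objects, $h^!$ is pullback twisted by the tangent bundle of the fibres in the case of a projection, and by minus the normal bundle in the case of an embedding. Both bundles pull back to those of $h'$, by transversality. The compatibilities follow from the same description.

In general, call $u\colon N\to Y$ a \emph{chart} if $N$ is a manifold and $N\to\Y$ is smooth and transverse to $\mathfrak f$. Then $Z_N=Z\times_YN$ is a manifold, and every smooth map of charts gives a transverse square. The stack $Y$ is the colimit of the charts that are submersive over $\Y$. This can be checked locally on $\Y$, where $Y$ has the form $N\times\ul F$.

By the manifold case, the objects $f_N^*u^!E$ form an object of $D(Z)=\lim D(Z_N)$. By (1) this object corepresents $\Map(E,f_!-)$, so it is $f^*E$. Every chart factors locally through a submersive one, so $f^*E$ restricts to $f_N^*u^!E$ on every chart. This gives (2). It also gives (3), because a submersive chart of $\Y'_{K'}$ is a chart of $Y$.
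\end{proof}

The unit $E\to f_!f^*E$ defines the \emph{Gysin map}
$$C_*(\Pi Y;E)\longrightarrow C_*(\Pi Z;\nu_f\otimes E).$$
If $f$ is a closed embedding with open complement $j$, the fibre of the unit is $j_!j^!E$. So the Gysin map is the Pontrjagin--Thom collapse followed by the Thom isomorphism. For a finite covering it is the transfer.

For a marked attachment with $q\colon V\to U$ we get the Gysin map of Theorem \ref{twisted}. At a point $z\in\X^U$ its twist is the Thom spectrum of
\begin{equation}\label{normal}
\bigoplus_{u\in U}T_{z(u)}\X\otimes H_u,\qquad H_u=\ZZ^{q^{-1}(u)}/\ZZ.
\end{equation}
Note that $\bigoplus_uH_u=H^1(W,A;\ZZ)$.

\section{Operadic structure}\label{operadic}

\subsection{Hyperforests.}
Let $\Gamma$ be a finitely generated group and $S$ a nonempty $\Gamma$-set with finitely many orbits. An \emph{$S$-forest} is a forest $G$ with a $\Gamma$-action without inversions, containing $S$ as an invariant set of vertices, such that:
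\begin{itemize}
\item every component meets $S$;
\item $\Gamma$ acts freely, with finitely many orbits, on the edges and on the vertices outside $S$;
\item the vertices outside $S$ have valence at least three.
\end{itemize}
We identify forests that are equivariantly isomorphic relative to $S$. Each edge divides the points of $S$ in its component into two nonempty sets, and it is determined by this division. In particular isomorphisms and collapse maps are unique when they exist.

Write $S/G$ for the set of components. Let $\cT(S)$ be the poset of $S$-trees, with $T\ge T'$ if $T'$ is obtained by collapsing edges of $T$.

We need the following theorem of Guirardel and Levitt \cite[Section 4]{GL}. Let $\Gamma=\Gamma_1*\dots*\Gamma_p*F_k$ with $p\geq1$, where each $\Gamma_i$ is nontrivial, freely indecomposable and not $\ZZ$. Then the outer space of $\Gamma$ is contractible in the weak topology. Equivalently its spine, which is $|\cT(\bigsqcup_i\Gamma/\Gamma_i)|$, is contractible.

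\begin{lemma}\label{outer}
For any $\Gamma$ and $S$, the poset $\cT(S)$ is empty or contractible.
\end{lemma}

\begin{proof}
An $S$-tree gives a decomposition $\Gamma=\Gamma_1*\dots*\Gamma_p*F_k$ with $S=\bigsqcup\Gamma/\Gamma_i$. Replace each $\Gamma_i$ by $\Gamma_i\times\ZZ^2$ to obtain $\Gamma'$ and $S'$, to which the theorem applies. Enlarging the vertex groups defines a map $\cT(S)\to\cT(S')$. The kernel of $\Gamma'\to\Gamma$ is generated by elliptic elements, so dividing by it defines a map $\cT(S')\to\cT(S)$. The composite is the identity.
\end{proof}

An invariant partition $F$ of $S$ is \emph{visible} in an $S$-forest $G$ if each class lies in one component and the convex hulls of distinct classes are disjoint. The union of the hulls, with bivalent vertices outside $S$ suppressed, is then an $S$-forest $G|_F$. If $G=T$ is a tree, collapsing the hulls gives an $S/F$-tree $T/F$. A partition that is visible in a collapse of $G$ is visible in $G$.

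Assume $|S|\ge2$ and $\cT(S)\neq\emptyset$. Let $\cN(S)$ be the set of $S$-forests $G$ that have an edge and satisfy $\cT(S/G)\ne\emptyset$. Put $G\ge G'$ if the partition $F'$ into components of $G'$ is visible in $G$ and $G|_{F'}$ collapses to $G'$. Let $\cV$ be the set of pairs $(T,F)$, where $F$ is visible in $T\in\cT(S)$ and has a class with more than one point. Put $(T,F)\ge(T',F')$ if $T\ge T'$ and $F'$ refines $F$.

\begin{lemma}\label{restrict}
The map $\cV\to\cN(S)$, $(T,F)\mapsto T|_F$, is a homotopy equivalence over every subposet of $\cN(S)$. The poset $\cN(S)$ is contractible.
\end{lemma}

\begin{proof}
Fix $G\in\cN(S)$, with partition $F$, and suppose $T|_{F_1}\ge G$. Collapse those edges of $T$ that lie on edges of $T|_F$ collapsed in $G$. This gives the largest element below $(T,F_1)$ in the fibre over $G$. By Quillen's Theorem A it therefore suffices to show that this fibre is contractible.

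Map the fibre to $\cT(S/F)$ by $T\mapsto T/F$. A collapse of $T/F$ lifts to the collapse of the same edges of $T$, and this is again the largest lift below $T$. The target is contractible by Lemma \ref{outer}. So it remains to consider the trees $T$ with $T|_F=G$ and $T/F=T'$ fixed.

Choose a representative $e$ for each orbit of half-edges of $T'$ at vertices in $S/F$, and let $G_e$ be the corresponding component of $G$. A tree $T$ is obtained by choosing the point of $G_e$ at which each $e$ is attached. Only the following matters: at which vertex or on which edge each point lies, and the order of the points and their translates along each edge. These data divide the contractible space $\prod_eG_e$ into convex cells, which form a regular cell complex. Our poset is its poset of faces, so it is contractible.

Finally $(T,F)\le(T,\{S\})$, so $\cV\simeq\cT(S)$ is contractible.
\end{proof}

\begin{definition}
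A \emph{hyperforest} on $S$ is a nonempty invariant set $H$ of finite subsets of $S$, called \emph{blocks}, such that:
\begin{itemize}
\item each block has at least two elements, and $\Gamma$ permutes the blocks freely with finitely many orbits;
\item the incidence graph on $S\sqcup H$ is a forest, and its set of components $S/H$ satisfies $\cT(S/H)\ne\emptyset$.
\end{itemize}
Let $\cK(S)$ be the poset of hyperforests, with $H\le H'$ if every block of $H$ lies in a block of $H'$.
\end{definition}

Since the incidence graph is a forest, a set of points any two of which share a block is contained in a single block.

\begin{theorem}\label{hyper}
If $\Gamma$ is free, $|S|\ge2$ and $\cT(S)\ne\emptyset$, then $\cK(S)$ is contractible.
\end{theorem}

\begin{proof}
We construct a homotopy equivalence $h\colon\cV^\flat\to\cK(S)$ and show that it is null-homotopic.

\emph{The equivalence.} Call $G\in\cN(S)$ \emph{flat} if every component of $G\setminus S$ is finite. The sets of points of $S$ adjacent to these components are then the blocks of a hyperforest $H(G)$, and $G\mapsto H(G)$ preserves the order.

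A flat $G$ with $H(G)\le H$ amounts to a choice of a forest on one block $b$ from each orbit of $H$, where at least one of the forests has an edge. So these $G$ form a poset equivalent to the join of the posets $\cN(b)$, taken for the trivial group. This join is contractible by Lemma \ref{restrict}. Let $\cV^\flat\subset\cV$ be the preimage of the flat forests. By Theorem A and Lemma \ref{restrict}, the map $h(T,F)=H(T|_F)$ is a homotopy equivalence.

\emph{Systoles.} Let $\mu$ be the metric on $S$ given by invariant positive edge lengths on an $S$-tree $T$, and let $2\rho$ be its least nonzero value. The open balls in $T$ of radius $\rho$ about the points of $S$ are disjoint. If a point $m$ lies on the boundary of at least two of them, let $b_m$ be the set of their centres.

The point $m$ is not in $S$, so it has finite valence and trivial stabilizer. The centres lie in distinct directions from $m$, so $b_m$ is finite. An edge contains at most two such points $m$. The incidence graph of the sets $b_m$ is a forest because $T$ is a tree. Collapsing the components of the union of the closed balls gives a tree for the set of components. Hence the $b_m$ form a hyperforest $H(\mu)$. Its blocks are the maximal sets of points at mutual distance $2\rho$, so it depends only on $\mu$.

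Now let the lengths vary on a fixed tree $T$, allowing length zero on a set of edges whose collapse is an $S$-tree. For $\mu'$ near $\mu$ we have $\mu'\ge(1-\eta)\mu$ and $\min\mu'\le(1+\eta)\min\mu$ with $\eta$ small. The values of $\mu$ form a discrete set. So every pair that minimizes $\mu'$ minimizes $\mu$, and $H(\mu')\le H(\mu)$. Thus $H(-)$ is continuous if $\cK(S)$ has the topology whose open sets are the downward closed sets. By McCord \cite{McC}, this space is naturally weakly equivalent to $|\cK(S)|$.

\emph{The null-homotopy.} For an $S$-tree, the number of orbits of edges minus the number of orbits of vertices outside $S$ is a constant $k$. By the valence condition there are at most $3k$ orbits of edges.

For $v=(T,F)\in\cV^\flat$, let $\mu_v$ be the metric given by length $1/(4k)$ on the edges in the hulls and length $1$ on the other edges. Let $\mu'_v$ be given by length $1$ on all edges. Extend both families affinely over $|\cV^\flat|$ and join them by straight lines. Over a simplex $v_0>\dots>v_r$, with $v_i=(T_i,F_i)$, all these metrics come from lengths on $T_0$ of the kind just considered. Applying $H(-)$ gives a homotopy between two maps $|\cV^\flat|\to\cK(S)$. The map given by $\mu'$ factors through the contractible space $|\cT(S)|$.

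We claim that $H(\mu)\le h(v_0)$ whenever $\mu=\sum t_i\mu_{v_i}$ lies over this simplex. Take two points in a block of $h(v_r)$. For each $i$ they lie in a block of $h(v_i)$. They are therefore joined within a finite component of the hulls minus $S$, and such a component has at most one edge from each orbit. So $\min\mu\le3/4$.

Points in different classes of $F_0$ have distance at least $1$ for every $\mu_{v_i}$. A minimizing pair therefore lies in one class of $F_0$. Its geodesic in $T_0$ meets no other point of $S$, by minimality. So the pair lies in a block of $h(v_0)$, which proves the claim.

The subposets $\cK(S)_{\le h(v_0)}$ are contractible, and they carry both $H(\mu)$ and $h$. So these two maps are homotopic, and $h$ is null-homotopic.
\end{proof}

\subsection{Marked graph cobordisms.}
Let $N$ denote the nerve of an $\infty$-category, regarded as a complete Segal space. Its left adjoint $\ac$ preserves colimits and finite products. A map of simplicial spaces is a \emph{categorical equivalence} if $\ac$ inverts it. Given $Z\to N\mathcal B$ and a cartesian or cocartesian fibration $\mathcal B'\to\mathcal B$, we have
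\begin{equation}\label{bc}
\ac(Z\times_{N\mathcal B}N\mathcal B')\simeq\ac(Z)\times_{\mathcal B}\mathcal B',
\end{equation}
because pullback along such a fibration preserves colimits (compare \cite[3.3.1.3]{HTT}).

A \emph{grid} is a diagram of graphs $W_{ij}$ indexed by $[m]^{op}\times[n]$, in which the maps $W_{ij}\to W_{i,j+1}$ are attachments and all squares are pushouts. Let $\mathbb G_{m,n}$ be the space of grids. Keeping only the entries with $i\le j$ gives a map $\operatorname{diag}\mathbb G\to N\Gr$. This map is a categorical equivalence, by the general description of categories of correspondences in \cite[Theorem 4.27, Example 4.30]{LZ}; see also \cite[Theorem 2.10]{RS}.

A \emph{marked grid} is a lift of a grid to marked graphs $(W_{ij},V_{ij})$ in which the maps in the $j$-direction are marked attachments. A morphism of marked grids is a map of diagrams that is an equivalence on each $W_{ij}$. Let $Z_{m,n}$ be the classifying space of this category, and put $Z=\operatorname{diag}Z_{\bullet,\bullet}$. Disjoint union makes $Z\to N\Gr$ a map of commutative monoids.

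\begin{theorem}\label{generation}
The map $Z\to N\Gr$ is a categorical equivalence.
\end{theorem}

\begin{proof}
The diagonal of a bisimplicial space is the coend of $\Delta^m\times Z_{m,\bullet}$. So it suffices to treat $Z_{m,\bullet}\to\mathbb G_{m,\bullet}$ for each $m$.

Let $\cH$ be the category of graphs and attachments, so that $\mathbb G_{0,\bullet}=N\cH$. Restriction to the row $i=m$ is a left fibration $\mathbb G_{m,\bullet}\to N\cH$. For a fixed grid, restriction of markings to this row has a left adjoint, given by $V_{ij}=V_{mj}$. Hence $Z_{m,\bullet}$ is the pullback of $Z_{0,\bullet}$, and by \eqref{bc} we may assume $m=0$.

The markings of a single graph have an initial object, so $Z_{0,0}=(N\cH)_0$. It remains to show, for each attachment $u\colon A\to W$, that the space of morphisms of $\ac(Z_{0,\bullet})$ over $u$ is contractible. We use induction on the rank of $u$.

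Let $\cP$ be the category of factorizations $A\to F\to W$ of $u$ in $\cH$. The functor $\cP\to\cH$ is a composite of a right and a left fibration. Let $Z_\cP$ be the pullback of $Z_{0,\bullet}$. By \eqref{bc}, the space in question is the mapping space from $A$ to $W$ in $\ac(Z_\cP)$. In a marked attachment of rank zero the map $V\to U$ is bijective. So in rank zero $Z_\cP$ is a point.

In positive rank, let $\cP_+\subset\cP$ consist of the $F$ of positive rank over $A$. Let $L_r$ be the classifying space of the marked chains $A\to F_0\to\dots\to F_r$ with $F_i\in\cP_+$. Repeating $A$ at the start of a chain does not change its markings. Hence
$$Z_\cP=Z_{\cP_+}\sqcup_LL^{\triangleleft},$$
with cone point $A$. By induction and \eqref{bc} we have $\ac(Z_{\cP_+})=\cP_+$. The mapping space from the cone point to $W$ is the colimit over $L$ of the spaces $\Map_{\cP_+}(F,W)$. Since $W$ is terminal, this colimit is $|L|$.

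Let $\cQ$ be the category of marked attachments $(A,V)\to(F,U)$ with $F\in\cP_+$, and of all maps between them under $A$ and over $W$. Consider a map to $(A,V')\to(F',U')$. The groups $H_1(F,A)$ and $H_1(F',A)$ both inject into $H_1(W,A)$, so $H_1(U,V)\to H_1(U',V')$ is injective. Therefore $V'\sqcup_VU$ is equivalent to a finite set, which surjects onto $U'$. In particular $F\to F'$ is an attachment.

The space $L_r$ classifies the chains of length $r$ in $\cQ$ in which $V$ is constant, with the transformations that are equivalences on each $F_i$. Allowing $V$ to vary along the chain does not change this space, since pushing out to the last $V$ is a left adjoint. Thus $L$ is the classification diagram of $\cQ$ relative to a subcategory, and $|L|\simeq|\cQ|$.

Suppose $W$ is connected, and put $\Gamma=\pi_1W$. Pull everything back to the universal cover of $W$, which is contractible. Then $A$ becomes a $\Gamma$-set $S$. A map $F\to W$ is an attachment exactly when $F$ becomes a $\Gamma$-set $S'$ with $\cT(S')\neq\emptyset$. So an object of $\cQ$ is a diagram $S\leftarrow\tilde V\to\tilde U$ in which $\tilde V$ and $\tilde U$ are free $\Gamma$-sets with finitely many orbits, and whose pushout is a forest with set of components such an $S'$.

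The points of $\tilde U$ with at least two preimages define the blocks of a hyperforest. This functor $\cQ\to\cK(S)$ is right adjoint to the functor that sends a hyperforest to its incidence graph. So $|\cQ|$ is contractible by Theorem \ref{hyper}. If $W$ is disconnected, the same argument identifies $|\cQ|$ with the join of the spaces $|\cK(S)|$ of the components of positive rank, which is again contractible.
\end{proof}

\subsection{The action.}
Let $\mathsf E$ be the category of pairs $(Y,E)$ with $E\in D(Y)$. A morphism over $g$ is a map $g_!E\to E'$, or equivalently $E\to g^!E'$. This category is both cartesian and cocartesian over stacks, and it is symmetric monoidal under external product. The functor $C\colon\mathsf E\to\Mod_R$ is symmetric monoidal and inverts cocartesian arrows.

Let $P_n$ be the set of triples $0\le i\le j\le k\le n$. Order it by $(i,j,k)\le(i',j',k')$ if $i\le i'$, $j\ge j'$ and $k\le k'$. A marked $n\times n$ grid gives a diagram $(i,j,k)\mapsto Y_{ij}=Y(W_{ij},V_{ij})$ on $P_n$.

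\begin{definition}
A \emph{coefficient system} on the marked grid is a lift $E_{ijk}$ of this diagram to $\mathsf E$ such that:
\begin{itemize}
\item each $E_k:=E_{kkk}$ is locally constant, and each $E_{ikk}\to E_{kkk}$ is cartesian;
\item each $E_{ikk}\to E_{ijk}$ is cocartesian.
\end{itemize}
\end{definition}

These conditions are preserved by simplicial operators. By Lemma \ref{lc} they are also preserved by external products.

\begin{lemma}\label{coeff}
A coefficient system is equivalent to the data of objects $E_k\in\Loc(X^{W_{kk}})$ and of maps $\phi_k\colon\nu\otimes\inn^*E_{k-1}\to\out^*E_k$ on $X^{W_{k-1,k}}$ for $1\le k\le n$.
\end{lemma}

\begin{proof}
The projection $P_n\to[n]$ to the index $k$ is a cocartesian fibration. Its fibres are $B_k=\{i\le j\le k\}$, and its transition maps are the inclusions. So a lift consists of lifts $s_k$ over $B_k$ together with maps $s_{k-1}\to s_k|B_{k-1}$.

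The conditions say that $s_k$ is obtained from $E_k$ by relative right Kan extension to the column $j=k$, followed by relative left Kan extension. By Lemmas \ref{squares}(2) and \ref{purity}(1), the lift $s_k$ is then cartesian along every column.

Since $s_{k-1}$ is a left Kan extension, a map out of it is determined on the column $j=k-1$. Since $s_k$ is cartesian there, the map is determined at $(k-1,k-1)$. It is therefore a map $E_{k-1}\to f_!g^!E_k$, where
$$Y_{k-1,k-1}\xleftarrow{f}Y_{k-1,k}\xrightarrow{g}Y_{kk}.$$
By Lemma \ref{purity}(2) this is the same as a map $\phi_k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
A morphism of marked grids induces a map of the diagrams $Y_{ij}$. By Lemmas \ref{squares}(2) and \ref{purity}(1), $!$-pullback along it preserves coefficient systems. By Lemma \ref{purity}(3) it does not change the data $(E_k,\phi_k)$.

Let $\tilde Z_n$ be the classifying space of the category of marked grids with coefficient systems, the morphisms being these pullbacks. It follows that $\tilde Z_n\to Z_n$ has as fibres the spaces of Lemma \ref{coeff}. A morphism of coefficient systems is a pullback as soon as it is one on each $E_k$. So by Lemma \ref{lc}, external product makes $\tilde Z$ a commutative monoid over $Z$.

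An inner face map replaces $\phi_k$ and $\phi_{k+1}$ by $\phi_{k+1}\circ(\nu\otimes\phi_k)$, by the compatibilities in Lemma \ref{purity}. So the restriction of $\tilde Z$ to a simplex of $Z$ is the nerve of a cocartesian fibration, with transport $\out_!(\nu\otimes\inn^*-)$. These transports compose by base change for local systems.

Such a family of fibrations is classified by a map $Z\to N\mathrm{Cat}_\infty$. By Theorem \ref{generation} this map extends uniquely to $\Gr$, where it classifies a cocartesian fibration $\cE\to\Gr$. By \eqref{bc} we have $\cE=\ac(\tilde Z)$. In particular $\cE\to\Gr$ is symmetric monoidal.

Now apply $C$ to a coefficient system. The resulting functor $P_n\to\Mod_R$ inverts the arrows that change only $j$. The localization of $P_n$ at these arrows is the projection to $\{(i,k):i\le k\}$. Indeed this projection is a map of cocartesian fibrations over $[n]$, and on the fibre over $k$ it has the fully faithful left adjoint $i\mapsto(i,k,k)$.

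Restricting to $i=k$ gives a functor $[n]\to\Mod_R$ with values $C_*(X^{W_{kk}};E_k)$. Its arrows are the Gysin maps followed by the maps induced by $\phi_k$ and $\out$. The construction is simplicial and symmetric monoidal. By Lemma \ref{lc} it takes morphisms of marked grids to equivalences. We obtain a map of commutative monoids $\tilde Z\to N\Mod_R$, and hence the functor $\cE\to\Mod_R$.

Finally, every morphism of $\Gr$ is the composite of $(A\to W=W)$ and $(W=W\leftarrow B)$. Each of these comes from a marked grid. So the descriptions above apply to all morphisms.
\end{proof}

\subsection{Orientations.}

\begin{proof}[Proof of Theorem \ref{main}]
Now $R$ is discrete, so the space $\Pic(R)$ of invertible objects of $\Mod_R$ is a $1$-type. The functor $\Gr_d\to\Gr$ is a left fibration. By \eqref{bc} and Theorem \ref{generation}, the pullback $Z^\delta=Z\times_{N\Gr}N\Gr_d$ satisfies $\ac(Z^\delta)=\Gr_d$.

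Let $Z^\nu_n$ be the space of points of $\tilde Z_n$ in which every $\phi_k$ is an equivalence, together with identifications of the $E_k$ with constant systems $L_k\in\Pic(R)$. It suffices to construct a map of simplicial commutative monoids $Z^\delta\to Z^\nu$ over the common base $Z_n\times\Pic(R)^{n+1}$. Both spaces have discrete fibres over this base, so no higher coherence is involved. All we need is an isomorphism $\nu\cong\delta$ for each marked attachment, compatible with composition, disjoint union and the squares of Lemma \ref{squares}(2).

For $x\in\X$, send a finitely generated free abelian group $H$ to the $R$-linear Thom spectrum of $T_x\X\otimes H$. This is a determinant functor with values in $\Pic(R)$, and so is $H\mapsto(\det H)^{\otimes d}\otimes R$. Determinant functors correspond to symmetric monoidal functors out of $\tau_{\le1}K(\ZZ)$ \cite[\S4]{De}, which is the free Picard groupoid on the object $\ZZ$. So the orientation, which identifies the two values on $\ZZ$, extends uniquely to an isomorphism compatible with all exact sequences.

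By \eqref{normal} this gives $\nu\cong\delta$. By Lemma \ref{purity}, each required compatibility comes from exact sequences of the groups $H_u$, tensored with a single complex $T_x\X$. So all of them hold. This constructs the functor.

A configuration of $n\ge1$ framed little discs has as complement a cobordism $P$ from $n$ circles to one. Restriction from $P$ to its incoming boundary is an isomorphism on $H^1$, so $H^1(P,\partial_{\inn}P)=\ZZ^n/\ZZ$. This gives an isomorphism $\delta(P)\otimes R[-d]^{\otimes n}\cong R[-d]$, compatible with gluing and with permutations. Hence $(S^1,R[-d])$ is a non-unital framed $E_2$-algebra in $\Gr_d$, and so is its image $C_*(LX;R)[-d]$.

By Getzler \cite{Ge}, the homology is a Batalin--Vilkovisky algebra, whose operator is induced by rotation of loops. The comparison with Theorem \ref{LUX} is Example \ref{quotient}.
\end{proof}

\section{Computations}\label{comp}

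Mark the pair of pants by the base points of its two incoming circles. The product on $H_*(LX;R)$ is then the Gysin map of the diagonal of $\X$, followed by concatenation of loops.

\begin{example}\label{quotient}
Let $\X=[M/G]$ with $G$ finite. As in \cite{LUX}, let $P_GM$ be the space of pairs $(\gamma,g)$, where $\gamma$ is a path in $M$ with $\gamma(1)=\gamma(0)g$. Let $\sigma\colon P_GM\to LX$ be the natural $G$-covering. Write $x\circ y$ for the product on $H_*(P_GM)$ given by Pontrjagin--Thom collapse along the diagonal of $M$ and concatenation.

The diagonal of $\X$ pulls back along $M\times M\to\X\times\X$ to the disjoint union of the graphs of the elements of $G$. By Lemma \ref{purity}(3), and with the usual signs for the degree shift,
$$\sigma_*x\cdot\sigma_*y=\sum_{g\in G}\sigma_*(x\circ gy).$$
For $G=1$ this is the Chas--Sullivan product, in the form given in \cite{CJ}.

The product of \cite{LUX} is $\sigma_*(\theta a\circ\theta b)$, where $\theta$ is the transfer. Over $\QQ$ the map $\sigma_*$ is onto and $\theta\sigma_*=\sum_gg$. So their product equals $|G|\,a\cdot b$. Division by $|G|$ is therefore an isomorphism from our Batalin--Vilkovisky algebra to theirs.
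\end{example}

\begin{example}
Take $M$ to be a point. Then $H_0(LBG;\ZZ)$ is free on the conjugacy classes of $G$, and $[a]\cdot[b]=\sum_g[ag^{-1}bg]$. The constant loop acts as multiplication by $|G|$. This is the simplest instance of Theorem \ref{unit}.
\end{example}

Let $\X$ now be connected and oriented over $R$. A point $x\colon *\to\X$ is a proper representable map. Write $\deg_x\colon H_d(X;R)\to R$ for its Gysin map.

\begin{lemma}\label{degree}
The map $\deg_x$ is independent of $x$. It is onto if and only if the product on $H_*(LX;R)$ has a unit.
\end{lemma}

\begin{proof}
Given $K\to X$, put $Y=\X_K$. The graph $\gamma\colon Y\to\X\times Y$ is a base change of the diagonal of $\X$. A class $z\in H_d(X;R)$ defines a map
$$\omega_Y[d]\xrightarrow{z}\mathrm{pr}_!\,\omega_{\X\times Y}\longrightarrow\mathrm{pr}_!\gamma_!\gamma^*\omega_{\X\times Y}=\omega_Y[d].$$
This is an endomorphism of a constant local system, so it is a locally constant function $K\to R$. By Lemma \ref{purity}(3) its value at a point over $x$ is $\deg_xz$, up to a fixed sign. Taking $K=X$ proves the first claim. For general $K$ we conclude that the Gysin map of $\gamma$ sends $z\times y$ to $\pm(\deg z)y$.

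Take $K=LX$, and let $c\colon X\to LX$ be the inclusion of constant loops. Then $c_*z\cdot y=\pm(\deg z)y$, so a class of degree $\pm1$ gives a unit.

Conversely, evaluation $\mathrm{ev}\colon LX\to X$ takes the string product to the intersection product, by Lemma \ref{purity}(3). If $e$ is a unit, then $\mathrm{ev}_*e$ acts as the identity on the class of a point. By the case $K=X$ its degree is $\pm1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{unit}]
Let $G_x$ be the isotropy group at $x$. Factor $x$ as $*\to[*/G_x]\to\X$. The second map is the closed embedding of an orbit, of codimension $d+\dim G_x$. So $\deg_x$ factors through a twisted homology group of $BG_x$ in degree $-\dim G_x$.

If $\dim G_x>0$ this group vanishes. If $G_x$ is finite, the group is $H_0(BG_x;R)=R$, and the remaining map is the transfer, which is multiplication by $|G_x|$. So if $\deg$ is onto, every $G_x$ is finite of invertible order.

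Suppose $\X$ is not compact. Any class $z$ comes from an open substack whose coarse space is relatively compact. Choosing $x$ outside this substack gives $\deg_xz=0$.

Conversely, let $\X$ be a compact orbifold whose isotropy orders are invertible in $R$. Its coarse space is then a closed oriented $R$-homology manifold with the same $R$-homology as $X$. Its fundamental class maps to a generator of the local homology group at $x$, which is $H_0(BG_x;R)$. The degree of this class is a unit times $|G_x|$, so $\deg$ is onto. Lemma \ref{degree} completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ash} A. Ash, \emph{Small-dimensional classifying spaces for arithmetic subgroups of general linear groups}, Duke Math. J. 51 (1984).

\bibitem{BGNX} K. Behrend, G. Ginot, B. Noohi and P. Xu, \emph{String topology for stacks}, Ast\'erisque 343 (2012).

\bibitem{Bi} A. Bianchi, \emph{String topology and graph cobordisms}, arXiv:2511.14978.

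\bibitem{BZ} A. Bianchi and A. Y. Zhang, \emph{Universal property of graph cobordisms}, arXiv:2601.03766.

\bibitem{BR} C. Brav and N. Rozenblyum, \emph{The cyclic Deligne conjecture and Calabi--Yau structures}, arXiv:2305.10323.

\bibitem{BG} B. Br\"uck and R. Gupta, \emph{Homotopy type of the complex of free factors of a free group}, arXiv:1810.09380.

\bibitem{CS} M. Chas and D. Sullivan, \emph{String topology}, arXiv:math/9911159.

\bibitem{CM} D. Chataur and L. Menichi, \emph{String topology of classifying spaces}, J. Reine Angew. Math. 669 (2012).

\bibitem{CJ} R. Cohen and J. Jones, \emph{A homotopy theoretic realization of string topology}, Math. Ann. 324 (2002).

\bibitem{De} P. Deligne, \emph{Le d\'eterminant de la cohomologie}, Contemp. Math. 67 (1987).

\bibitem{DPR} G. Drummond-Cole, K. Poirier and N. Rounds, \emph{Chain-level string topology operations}, arXiv:1506.02596.

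\bibitem{Ge} E. Getzler, \emph{Batalin--Vilkovisky algebras and two-dimensional topological field theories}, Comm. Math. Phys. 159 (1994).

\bibitem{GL} V. Guirardel and G. Levitt, \emph{The outer space of a free product}, Proc. London Math. Soc. 94 (2007).

\bibitem{HL} R. Hepworth and A. Lahtinen, \emph{On string topology of classifying spaces}, Adv. Math. 281 (2015).

\bibitem{Irie} K. Irie, \emph{A chain level Batalin--Vilkovisky structure in string topology via de Rham chains}, Int. Math. Res. Not. (2018).

\bibitem{LZ} Y. Liu and W. Zheng, \emph{Gluing restricted nerves of $\infty$-categories}, arXiv:1211.5294.

\bibitem{LUX} E. Lupercio, B. Uribe and M. Xicot\'encatl, \emph{Orbifold string topology}, Geom. Topol. 12 (2008).

\bibitem{HTT} J. Lurie, \emph{Higher topos theory}, Ann. of Math. Studies 170, 2009.

\bibitem{HA} J. Lurie, \emph{Higher algebra}, 2017.

\bibitem{McC} M. McCord, \emph{Singular homology groups and homotopy groups of finite topological spaces}, Duke Math. J. 33 (1966).

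\bibitem{MM} D. McCullough and A. Miller, \emph{Symmetric automorphisms of free products}, Mem. Amer. Math. Soc. 122 (1996).

\bibitem{RS} G. Raptis and W. Steimle, \emph{The span-squares adjunction}, arXiv:2606.10052.

\bibitem{Volpe} M. Volpe, \emph{The six operations in topology}, arXiv:2110.10212.

\end{thebibliography}

\end{document}
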